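\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\divi}{div}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Finite generation of algebras of Frobenius maps over normal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A35, 14B05}
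\maketitle

\section{Introduction}

Our aim is to determine which normal complete local rings have a finitely generated algebra of Frobenius maps on the injective hull of the residue field. The problem is due to Lyubeznik and Smith (cf.~section 3 in \cite{LS}), and we begin by recalling its terms.

Let $S$ be a complete Noetherian local ring of prime characteristic $p$ and let $E_S$ be the injective hull of its residue field. Denote by $\cF^e(E_S)$ the group of additive maps $\phi:E_S\to E_S$ satisfying $\phi(sx)=s^{p^e}\phi(x)$ for $s\in S$ and $x\in E_S$. Composition makes $\cF(E_S)=\bigoplus_{e\ge0}\cF^e(E_S)$ a graded ring with $\cF^0(E_S)=S$. We call it \emph{finitely generated} if it is generated as a ring by $S$ and finitely many further elements.

Katzman \cite{K} showed that finite generation fails for $\KK[\![x,y,z]\!]/(xy,yz)$, and conjectured that it fails for the normal domain defined by the $2\times2$ minors of a generic $2\times3$ matrix. Stanley--Reisner rings were then treated in \cite{ABZ}. The conjecture was proved in \cite{KSSZ}, and the result was extended to larger matrices in \cite{EY2} and to a class of Hibi rings in \cite{P}. For a normal $\QQ$-Gorenstein ring, $\cF(E_S)$ is finitely generated exactly when the index is prime to $p$ (Proposition 4.1 in \cite{KSSZ} and Theorem 4.5 in \cite{EY}).

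The results just cited on normal rings which are not $\QQ$-Gorenstein concern particular families, and are all negative. This suggests that, for normal rings, finite generation is equivalent to being $\QQ$-Gorenstein of index prime to $p$. We decide this in every dimension and find the condition that replaces it. Let $S$ be normal with canonical module $\omega$, let $A=\bigoplus_{n\ge0}\omega^{(-n)}$, and put $Y=\Proj A$ when $A$ is Noetherian.

\begin{enumerate}
\item If $\cF(E_S)$ is finitely generated, then $A$ is Noetherian and the Cartier index of $K_Y$ is prime to $p$ (Theorem \ref{noeth}). Hence the suggested equivalence holds in dimension at most two (Corollary \ref{surface}).
\item These two conditions, with a third which is tested at the closed points of $Y$, are necessary and sufficient in every dimension (Theorem \ref{criterion}). It follows that the finitely generated locus of a normal ring is open (Theorem \ref{open}). This answers, for excellent normal domains with a canonical module, a question of Boix, G\'omez-Ram\'irez and Zarzuela \cite{BGZ}, who settled the Stanley--Reisner case.
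\item If $S$ is strongly $F$-regular of dimension three with algebraically closed residue field, the third condition says precisely that $-K_Y\cdot C\ge1$ for all curves $C$ in the closed fibre of $Y$ (Theorem \ref{threefold}).
\item The suggested equivalence fails in every dimension $d\ge3$ and every characteristic, already for toric isolated singularities (Theorem \ref{example}).
\end{enumerate}

We also extend Katzman's theorem to all reduced rings with a regular component which meets the others in codimension at least two (Theorem \ref{reduced}).

\section{The obstruction}

For a fractional ideal $J$ and a power $q$ of $p$, we write $J^{[q]}$ for the module generated by the $q$th powers of the elements of $J$. For a valuation $v$, we write $v(J)$ for its least value on $J$. Our first proposition is an abstract form of the comparison of exponents in \cite{K}.

\begin{prop}\label{valuation}
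Let $B$ be a Noetherian domain of characteristic $p$, and let $J_1,J_2,\dots$ be nonzero fractional ideals with $J_eJ_{e'}^{[p^e]}\subseteq J_{e+e'}$ for all $e,e'$. Suppose that $J_e=\sum_{j=1}^nJ_jJ_{e-j}^{[p^j]}$ for all $e>n$, and put $m=n!$. Then every discrete valuation $v$ which is nonnegative on $B$ satisfies
$$\frac{v(J_e)}{p^e-1}\ge\frac{v(J_m)}{p^m-1}\qquad\text{for all }e\ge1.$$
\end{prop}
\begin{proof}
Put $\alpha_e=v(J_e)/(p^e-1)$. Since $(p^j-1)+p^j(p^{e-j}-1)=p^e-1$, the number $v(J_jJ_{e-j}^{[p^j]})/(p^e-1)$ is a weighted average of $\alpha_j$ and $\alpha_{e-j}$. By induction, $\alpha_e\ge\min(\alpha_1,\dots,\alpha_n)$ for all $e$, and $\alpha_{kj}\le\alpha_j$ for all $k,j\ge1$. The second inequality gives $\alpha_m\le\min(\alpha_1,\dots,\alpha_n)$.
\end{proof}

\begin{thm}\label{reduced}
Let $S$ be a reduced complete local ring of characteristic $p$, and let $V$ be a regular irreducible component of $\Spec S$. Suppose that the intersection of $V$ with the union of the other components has an irreducible component of codimension at least two in $V$. Then $\cF(E_S)$ is not finitely generated.
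\end{thm}
\begin{proof}
Write $S=R/I$, where $R=B[\![y_1,\dots,y_h]\!]$ is regular, $P=(y_1,\dots,y_h)$ defines $V$, and $I=P\cap I'$ with $I'$ the intersection of the other minimal primes. Let $\fc$ be the image of $I'$ in $B=R/P$, and put $y=y_1\cdots y_h$. For $q=p^e$ we have $\cF^e(E_S)=(I^{[q]}:I)/I^{[q]}$, and the product of $u\in\cF^e(E_S)$ and $u'$ is $uu'^q$ (cf.~\cite{K,BGZ}).

Frobenius is flat on $R$, so Frobenius powers preserve intersections and associated primes. Hence $I^{[q]}:I=(P^{[q]}:P)\cap(I'^{[q]}:I')$. An element $u$ of this ideal is congruent modulo $P^{[q]}$ to $c_uy^{q-1}$ for a unique $c_u\in B$, and $c_{uu'^q}=c_uc_{u'}^q$. Let $J_e\subseteq B$ be the ideal of all these $c_u$. The inclusions $y^{q-1}I'^{[q]}\subseteq I^{[q]}:I$ and $uI'\subseteq I'^{[q]}$, read in $B[y_1,\dots,y_h]/(y_1^q,\dots,y_h^q)$, give
$$\fc^{[q]}\subseteq J_e\subseteq\fc^{[q]}:\fc .$$

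Choose a minimal prime $\fq$ of $\fc$ of height at least two, with residue field $\kappa$. Let $v$ be a Rees valuation of $\fc B_\fq$, with residue field $\kappa(v)$. Pick $b\in\fc$ with $v(b)=v(\fc)$, and let $W$ be the image of $b^{-1}\fc B_\fq$ in $\kappa(v)$. This is a finite-dimensional $\kappa$-space containing $1$. The centre of $v$ on the blow-up of $\fc B_\fq$ has positive dimension, so $W$ also contains an element $w$ transcendental over $\kappa$.

The displayed inclusions give $(q-1)v(\fc)\le v(J_e)\le q\,v(\fc)$. We claim that the first inequality is strict. Otherwise some $\gamma\ne0$ satisfies $\gamma W\subseteq W'$, where $W'$ is the $\kappa$-span of the $q$th powers of elements of $W$. Since $\dim W'\le\dim W$, we get $\gamma W=W'$. Take a valuation of $\kappa(v)$ which is trivial on $\kappa$ and nonzero at $w$. The difference between its largest and smallest values is the same on $W\setminus0$ and on $\gamma W\setminus0$, and is positive. On $W'\setminus0$ it is at least $q$ times as large. This contradiction proves the claim.

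Thus the numbers $v(J_e)/(p^e-1)$ do not attain their infimum $v(\fc)$, and Proposition \ref{valuation} applies.
\end{proof}

The example of \cite{K} is the case $P=(y)$, $I'=(x,z)$.

From now on $S$ is an excellent normal domain of characteristic $p$, not necessarily local, with fraction field $\LL$ and canonical module $\omega\subseteq\LL$. Put $X=\Spec S$, write $\omega=H^0(X,\cO_X(K_X))$, and define
$$A_n=\omega^{(-n)},\qquad A=\bigoplus_{n\ge0}A_nt^n\subseteq\LL[t],\qquad T=\bigoplus_{e\ge0}T^e,\qquad T^e=A_{p^e-1}f^e,$$
where $(af^e)(bf^{e'})=ab^{p^e}f^{e+e'}$. The ring $A$ is normal. Theorem 3.3 in \cite{KSSZ} states that $\cF(E_S)\cong T$ when $S$ is complete local.

A product such as $T^jT^{e-j}$ will mean the additive group generated by the products of elements. The ring $T$ is finitely generated if and only if, for some $n$,
\begin{equation}\label{generation}
A_{p^e-1}=\sum_{j=1}^nA_{p^j-1}A_{p^{e-j}-1}^{[p^j]}\qquad\text{for all }e>n.
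\end{equation}
Both sides commute with localization and completion. So, for a prime $\fp$, the algebra $\cF(E_{\widehat{S_\fp}})$ is finitely generated if and only if $T_\fp$ is.

Let $U\subseteq X$ be the locus where $\omega$ is invertible, and let $\fb$ be an ideal defining its complement. Suppose that $A$ is Noetherian, and let $\pi:Y=\Proj A\to X$. This is a projective birational morphism, an isomorphism over $U$, and $Y$ is normal. If $\fb\ne S$, it contains two elements generating an ideal of height two. They form a regular sequence on each reflexive module $A_n$, and hence on $A$. Therefore $\fb A$ has height at least two, and $Y\setminus\pi^{-1}U$ has codimension at least two.

We may thus identify Weil divisors on $X$ and on $Y$, and we write $K_Y$ for $K_X$. The sheaf $\cL_n=\cO_Y(-nK_Y)$ is the sheaf associated with $A(n)$, its module of sections is $A_n$ for $n\ge0$, and $-K_Y$ is an ample $\QQ$-Cartier divisor (cf.~Lemma 6.2 in \cite{KM}). An element of $A_n$ lies outside the homogeneous prime of $y\in Y$ exactly when it generates $\cL_n$ at $y$. Consequently $A$ is module-finite over $S[A_rt^r]$ if and only if $\cL_r$ is invertible and globally generated. The \emph{index} of $K_Y$ is the least $r\ge1$ for which $\cL_r$ is invertible.

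\begin{thm}\label{noeth}
If $T$ is finitely generated, then $A$ is module-finite over $S[A_rt^r]$ for some $r=p^m-1$ with $m\ge1$. In particular, $A$ is Noetherian and the index of $K_Y$ is prime to $p$.
\end{thm}
\begin{proof}
Apply Proposition \ref{valuation} to $J_e=A_{p^e-1}$, and put $r=p^m-1$. Let $0\ne a\in A_N$ with $N\ge1$, fix $0\ne c\in A_1$, and let $v$ be a discrete valuation which is nonnegative on $S$. Write $p^e-1=kN+s$ with $0\le s<N$. Then $a^kc^s\in A_{p^e-1}$, so
$$k\,v(a)+s\,v(c)\ge(p^e-1)\,v(A_r)/r.$$
Dividing by $p^e-1$ and letting $e\to\infty$, we get $v(a^r)\ge N\,v(A_r)$. By the valuative criterion (cf.~section 6.8 in \cite{HS}), $a^r$ is integral over the $N$th power of the fractional ideal $A_r$. Hence $A$ is integral over $S[A_rt^r]$. As $S$ is excellent, the integral closure of $S[A_rt^r]$ in $\LL(t)$ is module-finite.
\end{proof}

\begin{cor}\label{surface}
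Let $S$ be a normal complete local ring of dimension at most two. Then $\cF(E_S)$ is finitely generated if and only if $S$ is $\QQ$-Gorenstein of index prime to $p$.
\end{cor}
\begin{proof}
Suppose that $\cF(E_S)$ is finitely generated. Either $U=X$, or the closed fibre of $\pi$ has codimension at least two in $Y$. In both cases $\pi$ is finite and birational, so $Y=X$, and Theorem \ref{noeth} applies. The converse is Proposition 4.1 in \cite{KSSZ}.
\end{proof}

\section{The criterion}

Suppose that $A$ is Noetherian. For $y\in Y$ put $T_y^e=(\cL_{p^e-1})_yf^e$. The ring $T_y=\bigoplus_eT_y^e$ contains $T$, and it is the analogue of $T$ for the local ring $\cO_{Y,y}$. For $e\ge1$ define
$$Z_e=\Big\{y\in Y\ :\ T_y^e\ne\sum_{j=1}^eT^jT_y^{e-j}\Big\},$$
and let $Z$ be the set of points which lie in infinitely many $Z_e$. If the index of $K_Y$ is prime to $p$, we can choose $r=p^m-1$ such that $\cL_r$ is invertible and globally generated.

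\begin{prop}\label{loci}
Fix such an $r=p^m-1$, and let $e\ge1$. Then $Z_e$ is closed, $Z_{e+m}\subseteq Z_e$, and $Z_e$ is empty if and only if
\begin{equation}\label{window}
T^{e+lm}=\sum_{j=1}^eT^jT^{e+lm-j}\qquad\text{for all large }l.
\end{equation}
\end{prop}
\begin{proof}
If $g\in A_r$ generates $\cL_r$ at $y$, then $T_y^{e+m}=T_y^e\cdot gf^m$. This gives $Z_{e+m}\subseteq Z_e$.

Put $q=p^e$. Let $B\subseteq A$ be the $S$-algebra generated by the elements $(gt^{kr})^q$ with $g\in A_{kr}$ and $k\ge1$, where such an element is given degree $k$. Let $B'\subseteq B$ be the subalgebra generated in degree one. Then $A$ is module-finite over $B'$, and $Y\to\Proj B$ is a homeomorphism. Define $M'\subseteq M$ by
$$M_k=A_{q(1+kr)-1},\qquad M'_k=\sum_{j=1}^eA_{p^j-1}A_{p^{e-j}(1+kr)-1}^{[p^j]}\qquad(k\ge0).$$
The module $M$ is a finitely generated graded $B$-module. Since $g^q\cdot ab^{p^j}=a(g^{p^{e-j}}b)^{p^j}$, it has $M'$ as a submodule.

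To form stalks at $y$ it suffices to invert the elements $g^q$, where $g\in A_{kr}$ does not vanish at $y$. The stalk of $M$ is then $(\cL_{q-1})_y$. The stalk of $M'$ is generated additively by the elements $a\,(b/g^{p^{e-j}})^{p^j}$, where $a\in A_{p^j-1}$ and $b/g^{p^{e-j}}$ runs through $(\cL_{p^{e-j}-1})_y$. So $Z_e$ is the support of the coherent sheaf associated with $M/M'$, and is closed.

This support is empty if and only if $(M/M')_k=0$ for all large $k$. Since $M/M'$ is finitely generated over the standard graded ring $B'$, it is equivalent to require this for infinitely many $k$. For $k=(p^{lm}-1)/r$, the equality $M_k=M'_k$ is the equality in (\ref{window}).
\end{proof}

\begin{thm}\label{criterion}
Let $S$ be a normal complete local ring of characteristic $p$. Then $\cF(E_S)$ is finitely generated if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] The ring $A$ is Noetherian.
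\item[(b)] The index of $K_Y$ is prime to $p$.
\item[(c)] For each closed point $y\in Y$, the right ideal of $T_y$ generated by $\bigoplus_{j\ge1}T^j$ contains $T_y^e$ for all large $e$.
\end{enumerate}
The same criterion holds for $T$ when $S$ is any excellent normal domain with a canonical module.
\end{thm}
\begin{proof}
Conditions (a) and (b) are necessary by Theorem \ref{noeth}, so assume them. By Proposition \ref{loci}, the sets $Z_e$ form $m$ descending chains of closed subsets of $Y$. These chains stabilize. So $Z$ is closed, and it is empty if and only if $Z_e$ is empty for all large $e$. Condition (c) says that $Z$ contains no closed point, that is, $Z=\emptyset$.

If (\ref{generation}) holds, then (\ref{window}) holds for all $e\ge n$, so $Z=\emptyset$. Conversely, if $Z=\emptyset$, then (\ref{window}) holds for $m$ consecutive values of $e$. Every component of $T$ of large degree is then generated by components of smaller degree, so $T$ is finitely generated.
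\end{proof}

\begin{thm}\label{open}
Let $S$ be an excellent normal domain of characteristic $p$ with a canonical module. The set of primes $\fp$ for which $\cF(E_{\widehat{S_\fp}})$ is finitely generated is open in $\Spec S$.
\end{thm}
\begin{proof}
Let $\fp$ belong to this set. By Theorem \ref{noeth}, $A_\fp$ is module-finite over $S_\fp[A_rt^r]$ for some $r=p^m-1$. Let $A'$ be the integral closure of $S[A_rt^r]$ in $\LL(t)$. It is module-finite over $S[A_rt^r]$, it is contained in $A$, and it agrees with $A$ after localizing at $\fp$ or at any point of $U$.

Only finitely many height one primes of $A'$ contain $\fb$. None of them survives in $A'_\fp=A_\fp$, where $\fb$ lies in no prime of height one. So they all contain some $s\in S\setminus\fp$. Every height one prime $P$ of $A'_s$ now lies over $U$, whence $A\subseteq(A'_s)_P$. As $A'_s$ is a Noetherian normal domain, we get $A_s=A'_s$.

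Replacing $S$ by $S_s$, we may assume (a) and (b). The formation of the sets $Z_e$ commutes with localization on $S$, because $a/s'=as'^{\,p^j-1}(1/s')^{p^j}$. By the proof of Theorem \ref{criterion}, $T_\fq$ is finitely generated exactly when $\fq$ lies outside the closed set $\pi(Z)$.
\end{proof}

\section{Threefolds}

In this section $(S,\fm)$ is a strongly $F$-regular complete local ring with algebraically closed residue field $\KK$. We assume that $A$ is Noetherian and that the closed fibre of $\pi$ has dimension at most one. The second assumption is automatic when $\dim S\le3$. A \emph{curve} will mean an integral curve in the closed fibre. Coherent sheaves on $Y$ have no cohomology in degrees above one, so $H^1(Y,-)$ is right exact.

The following is a relative form of a vanishing theorem of Schwede and Smith \cite{SS}, with the same proof.

\begin{prop}\label{vanishing}
Let $N$ be a $\QQ$-Cartier Weil divisor on $Y$ with $N\cdot C\ge0$ for all curves $C$. Then $H^1(Y,\cO_Y(K_Y+N))=0$.
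\end{prop}
\begin{proof}
Let $D$ be an effective divisor and let $F$ denote Frobenius. By strong $F$-regularity, $\cO_X\to F^e_*\cO_X(D)$ splits for all large $e$. The splitting restricts to $U$ and extends to $Y$ by reflexivity. Applying $\mathcal{H}om(-,\cO_Y(K_Y+N))$ and duality for $F$, we see that $\cO_Y(K_Y+N)$ is a direct summand of $F_*^e\cO_Y(K_Y+p^eN-D)$.

Take for $D$ an effective divisor linearly equivalent to a positive multiple of $K_Y$; one exists because $X$ is affine. Then $p^eN-D$ has positive degree on every curve, so it is ample. This reduces us to the case where $N$ is ample. In that case take $D=0$, and apply Serre vanishing to $\cO_Y(K_Y+p^eN)$ for large $e$.
\end{proof}

Taking $N=-K_Y$ gives $H^1(Y,\cO_Y)=0$. Hence every curve $C$ has $H^1(C,\cO_C)=0$, and so $C\cong\PP^1$.

We use a standard construction (cf.~section 3 in \cite{VdB}). Choose a closed point $y\in C$ lying on no other curve, and a function $h$ near $y$ which restricts to a uniformizer on $C$. Since $S$ is henselian, the connected component through $y$ of $\{h=0\}$ is finite over $S$. It is therefore an effective Cartier divisor $H_C$ on $Y$, with $H_C\cdot C=1$, which meets no other curve. Put $H=\sum_CH_C$. This is an affine scheme.

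\begin{prop}\label{gg}
A coherent sheaf $\cG$ on $Y$ with $H^1(Y,\cG(-H))=0$ is globally generated.
\end{prop}
\begin{proof}
Let $\cG'$ be the subsheaf generated by global sections, and put $\cQ=\cG/\cG'$. Since $H^1(\cO_Y)=0$, we have $H^1(\cG')=0$ and so $H^0(\cQ)=0$. Since $H^1(\cQ(-H))=0$, the map $H^0(\cQ)\to H^0(\cQ\otimes\cO_H)$ is onto. As $H$ is affine, $\cQ\otimes\cO_H=0$. So the support of $\cQ$ contains no curve. It is then finite over $S$, hence affine, and $H^0(\cQ)=0$ forces $\cQ=0$.
\end{proof}

\begin{prop}\label{short}
Suppose that the index of $K_Y$ is prime to $p$ and that $-K_Y\cdot C<1$ for some curve $C$. Then the generic point $z$ of $C$ lies in $Z$.
\end{prop}
\begin{proof}
Let $d\ge1$ be least such that $\cL_{p^d-1}$ is invertible at $z$, and put $Q=p^d$. Then $\cL_{p^j-1}$ is invertible at $z$ exactly when $d$ divides $j$. Fix a generator $u$ of $(\cL_{Q-1})_z$. For $n\in\mathbb{Z}$, define
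$$\rho_n:(\cL_{n(Q-1)})_z\to\KK(C)$$
by sending $a$ to the residue of $a/u^n$. The image of the sheaf $\cL_{1-Q}$ under $\rho_{-1}$ is $\cO_C(-D)$ for some divisor $D$ on $C$.

We first bound $\deg D$. Put $H'=H_C+b\sum_{C'\ne C}H_{C'}$ with $b$ large. Proposition \ref{vanishing} applies to $N=(Q-2)(K_Y+H')$ and gives
$$H^1\big(Y,\cL_{1-Q}\otimes\cO_Y((Q-2)H')\big)=0.$$
This sheaf maps onto a line bundle of degree $Q-2-\deg D$ on $C\cong\PP^1$. Hence $\deg D\le Q-1$.

Next we find a point $\theta\in C$ and a divisor $D'$ of degree $Q-1$ such that
\begin{equation}\label{sections}
\rho_n(A_{n(Q-1)})\subseteq H^0(C,\cO_C(nD'-\theta))\qquad\text{for all }n\ge1.
\end{equation}
For $a\in A_{n(Q-1)}$ and a local section $w$ of $\cL_{1-Q}$, the function $aw^n$ is regular and restricts to $\rho_n(a)\rho_{-1}(w)^n$. So $\rho_n(a)\in H^0(C,\cO_C(nD))$. If $\deg D<Q-1$, take any $\theta$ and put $D'=D+(Q-1-\deg D)\theta$.

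If $\deg D=Q-1$, then $\cL_{1-Q}$ fails to be invertible at some $\theta\in C$, since otherwise $\deg D=(Q-1)(-K_Y\cdot C)<Q-1$. Near $\theta$, the divisor of a nonzero $aw^n$ is
$$\big(\divi a-n(Q-1)K_Y\big)+n\big(\divi w+(Q-1)K_Y\big).$$
Both summands are effective, and the second passes through $\theta$ because $w$ is not a generator there. So $aw^n$ vanishes at $\theta$, and (\ref{sections}) holds with $D'=D$.

Choose a coordinate $x$ on $C$ with $\theta=\{x=0\}$. After multiplying $u$ by a unit of $\cO_{Y,z}$, we may assume that $D'=(Q-1)\infty$. Put $n_i=(Q^i-1)/(Q-1)$. Then (\ref{sections}) says that $\rho_{n_i}(A_{Q^i-1})$ lies in the span of $x,x^2,\dots,x^{Q^i-1}$.

Let $e=kd$ with $k\ge1$, put $q=p^e$, and suppose that $z\notin Z_e$. Then $u^{n_k}$ is a sum of terms $ab^{p^j}$ with $1\le j\le e$, $a\in A_{p^j-1}$ and $b\in(\cL_{p^{e-j}-1})_z$. If $d$ does not divide $j$, then $a$ does not generate $\cL_{p^j-1}$ at $z$. Comparing divisors as above, we see that $ab^{p^j}$ does not generate $\cL_{q-1}$ at $z$, so $\rho_{n_k}$ kills it. If $j=id$, then
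$$\rho_{n_k}(ab^{Q^i})=\rho_{n_i}(a)\,\rho_{n_{k-i}}(b)^{Q^i}\in\sum_{s=1}^{Q^i-1}x^s\,\KK(x^{Q^i})\subseteq\sum_{s=1}^{q-1}x^s\,\KK(x^q).$$
Hence $1=\rho_{n_k}(u^{n_k})$ lies in the last sum. This is impossible, because $1,x,\dots,x^{q-1}$ is a basis of $\KK(x)$ over $\KK(x^q)$.
\end{proof}

\begin{thm}\label{threefold}
Let $S$ be a strongly $F$-regular complete local ring of dimension at most three, with algebraically closed residue field. Then $\cF(E_S)$ is finitely generated if and only if $A$ is Noetherian, the index of $K_Y$ is prime to $p$, and
$$-K_Y\cdot C\ge1\quad\text{for every curve $C$ in the closed fibre of $Y\to\Spec S$.}$$
The same holds in any dimension, provided that $A$ is Noetherian and the closed fibre has dimension at most one.
\end{thm}
\begin{proof}
Necessity follows from Theorem \ref{criterion} and Proposition \ref{short}. For sufficiency, let $q=p^e$ with $e\ge1$, and put $\cG=F^e_*\cL_{q-1}$. Then
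$$\cG(-H)=F_*^e\cO_Y\big(K_Y+q(-K_Y-H)\big),$$
and $-K_Y-H$ has nonnegative degree on every curve. By Propositions \ref{vanishing} and \ref{gg}, $\cG$ is globally generated. This says that $T_y^e=T^eT_y^0$ for all $y\in Y$, so condition (c) of Theorem \ref{criterion} holds.
\end{proof}

The inequality in this theorem forces $Y$ to be singular. The next result is an analogue of the bound for flipping curves on complex terminal threefolds (cf.~(2.3.2) in \cite{Mori}).

\begin{thm}\label{isolated}
Under the assumptions of this section, if $Y$ is regular at the generic point of a curve $C$, then $-K_Y\cdot C<1$. In particular, if $Y$ is regular at some point of its closed fibre, then $\cF(E_S)$ is finitely generated if and only if $S$ is $\QQ$-Gorenstein of index prime to $p$.
\end{thm}
\begin{proof}
Suppose that $-K_Y\cdot C\ge1$. Choose $H_C$ through a regular point of $Y$, so that $H_C$ is regular. Proposition \ref{vanishing} gives $H^1(\cO_Y(K_Y))=0$ and $H^1(\cO_Y(-H_C))=0$. Hence $S\to\cO_{H_C}$ is onto. Also, by Proposition \ref{gg}, both $\cO_Y(K_Y+H)$ and $\cO_Y(H-H_C)$ are globally generated.

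The first of these sheaves gives an effective divisor $G\sim K_Y+H$ which does not contain $C$. Since $G\cdot C\le0$, it is disjoint from $C$. The second gives, by Stein factorization, a morphism $Y\to Y'$ over $X$ which contracts $C$ to a point $y'$ and contracts no other curve.

Put $R=\cO_{Y',y'}$. The splittings in the proof of Proposition \ref{vanishing} also extend to $Y'$, so $R$ is strongly $F$-regular and hence Cohen--Macaulay. Let $\fp\subset R$ be the height one prime defined by $H_C$. Then $R/\fp=\cO_{H_C}$ is regular. Moreover $\fp$ is a canonical module of $R$, since the images of $G$ and $H-H_C$ miss $y'$.

We claim that $\fp$ is principal. While $\dim R>1$, factor out a nonzerodivisor whose image in $R/\fp$ is part of a regular system of parameters. This preserves the Cohen--Macaulay property, the two properties of $\fp$, and its number of generators. In dimension one, $\fp$ is the maximal ideal and $\fp:\fp=R\ne R:\fp$. So $\fp$ is invertible, which proves the claim.

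Since $Y\to Y'$ contracts no divisor, $H_C$ is principal in a neighbourhood of $C$. This contradicts $H_C\cdot C=1$.

For the last assertion, the closed fibre is connected, so it is either a point, in which case $Y=X$, or a union of curves. Now apply Theorem \ref{threefold}.
\end{proof}

\section{The examples}

Let $\KK$ be an algebraically closed field of characteristic $p$. Fix integers $c\ge2$ and $a,b\ge1$ with $2b>ac$, and let $S$ be the completion of
$$\bigoplus_{k\ge0}\KK[x_0,x_1]_{ak}\otimes\KK[y_1,\dots,y_c]_{bk}.$$
This is the cone over $\PP^1\times\PP^{c-1}$ embedded by $\cO(a,b)$. It is a normal toric isolated singularity of dimension $c+1$, and so it is strongly $F$-regular.

\begin{thm}\label{example}
The ring $S$ is not $\QQ$-Gorenstein. The algebra $\cF(E_S)$ is finitely generated if and only if $b\ge ac$ and $p$ does not divide $b/\gcd(b,c)$. For $(a,b)=(1,c)$ it is generated by $\cF^1(E_S)$, in every characteristic.
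\end{thm}
\begin{proof}
The canonical bundle of $\PP^1\times\PP^{c-1}$ is $\cO(-2,-c)$. So $A_n$ is the completion of
$$\bigoplus_{k\in\mathbb{Z}}\KK[x_0,x_1]_{2n+ak}\otimes\KK[y_1,\dots,y_c]_{cn+bk},$$
and $A$ is Noetherian by Gordan's lemma. Since $2b>ac$, a monomial of $A$ which involves some $y_i$ also involves some $x_j$. Such a monomial is nilpotent modulo $\fm A$. Therefore
$$(A/\fm A)_{\rm red}=\bigoplus_{b\mid cn}\KK[x_0,x_1]_{n(2-ac/b)} .$$
Thus the closed fibre is a single curve $C$, with $-K_Y\cdot C=2-ac/b$, and the index of $K_Y$ is $b/\gcd(b,c)$. As $Y\ne X$, the ring $S$ is not $\QQ$-Gorenstein. Theorem \ref{threefold} gives the second assertion.

For $(a,b)=(1,c)$, the module $A_n$ is generated by $\KK[x_0,x_1]_n$. We argue as in Example 2.2 in \cite{KSSZ}. If $i=\sum_{j<e}i_jp^j$ is written in base $p$, then
$$x_0^ix_1^{p^e-1-i}f^e=(x_0^{i_0}x_1^{p-1-i_0}f)\cdots(x_0^{i_{e-1}}x_1^{p-1-i_{e-1}}f).$$
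So $T$ is generated in degree one.
\end{proof}

The smallest case, $(a,b,c)=(1,2,2)$, is the threefold defined by the $2\times2$ minors of
$$\begin{pmatrix}u_0&u_1&v_0&v_1\\u_1&u_2&v_1&v_2\end{pmatrix}.$$

The restriction on the closed fibre in Theorem \ref{threefold} cannot be dropped. For the four-dimensional ring in Katzman's conjecture, $Y$ is regular and its closed fibre is $\PP^2$, on which $-K_Y$ restricts to $\cO(1)$. Every curve then has $-K_Y\cdot C\ge1$, but $\cF(E_S)$ is not finitely generated (cf.~section 5 in \cite{KSSZ}).

\section{A question}

Theorems \ref{criterion} and \ref{open} assume normality. Without it we have only proved the obstruction of Theorem \ref{reduced}, and we do not resolve the question of \cite{BGZ}. For normal rings, we have made condition (c) numerical only in the setting of Theorem \ref{threefold}. Theorem \ref{isolated} suggests the following problem in higher dimension.

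\begin{question}
Let $S$ be a strongly $F$-regular complete local ring such that $\cF(E_S)$ is finitely generated and $Y$ is regular. Must $S$ be regular?
\end{question}

By Theorem \ref{isolated}, the answer is yes when $\dim S\le3$ and the residue field is algebraically closed.

\end{document}
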